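\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Inertia groups and the commutator subgroup]{Inertia groups and the commutator subgroup of the fundamental group in nonzero characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth affine curve with at least two points at infinity over an algebraically closed field of nonzero characteristic. The commutator subgroup of $\pi_1(C)$ is shown to be the free product of its inertia groups and a free profinite group. The maximal unramified extension of a ray class field with nonreduced modulus is shown to have free Galois group, apart from one explicit family of exceptions. A prosolvable version is proved for reduced moduli, including projective curves.
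\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero, Riemann's existence theorem says two things about the fundamental group of a smooth affine curve $C$. It says that the group is free, and it says where the inertia groups lie in it. In characteristic $p>0$ the finite quotients of $\pi_1(C)$ are known from the work of Raynaud [Ra2] and Harbater [Ha2], and they show that the group is not free. Kumar discovered that freeness comes back on passing to the commutator subgroup $\pi_1^c(C)$.

\begin{thm}[Kumar]\label{kumar}
Let $C$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p>0$. Then $\pi_1^c(C)$ is free profinite of rank $\card(k)$.
\end{thm}

This is the main theorem of [Ku1] for countable $k$, and of [Ku2] in general. Bary-Soroker and Kumar [BK] found many other free subgroups by proving a diamond theorem. These results do not describe the position of the inertia groups, which here are large wild groups. The purpose of this paper is to describe it.

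\begin{thm}[Main theorem]\label{main}
Let $C$ and $k$ be as above, and suppose that $C$ has at least two points at infinity. Let $T$ be the profinite set of points at infinity of the maximal abelian \'etale cover of $C$. One can choose inertia groups $J_v\subset\pi_1^c(C)$, depending continuously on $v\in T$, and a free profinite subgroup $F$ of rank $\card(k)$, such that
$$\pi_1^c(C)=F\amalg\coprod_{v\in T}J_v .$$
The $J_v$ are free pro-$p$ groups. All higher derived subgroups of $\pi_1(C)$ decompose in the same way. If $C$ has one point at infinity, then the $n$-th derived subgroup does so for $n\ge2$ when $C\not\cong\Aff^1$, and for $n\ge 3$ when $C\cong\Aff^1$.
\end{thm}

Thus the inertia groups satisfy no relation at all. Theorem \ref{kumar} says that every nontrivial finite embedding problem for $\pi_1^c(C)$ has $\card(k)$ proper solutions. Theorem \ref{main} says that this remains true when local solutions are prescribed, in an arbitrary continuous way, at all points at infinity at once. There is also a version with bounded ramification (Corollary \ref{bounded}). Some hypothesis on $C$ is needed, since the decomposition is false for $\pi_1^c(\Aff^1)$ (Proposition \ref{exceptions}).

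Dividing by the inertia groups, one sees that the \emph{complete} maximal abelian cover has a free fundamental group. This consequence holds for much smaller abelian covers. Let $X$ be a smooth connected projective curve of genus $g$ over $k$, with function field $K$. For an effective divisor $D$ let $K_D$ be the ray class field, that is, the maximal abelian extension of $K$ of conductor at most $D$. Write $L^{nr}$ for the maximal everywhere unramified extension of $L$.

\begin{thm}\label{ray}
Let $D$ be a nonreduced effective divisor. Then $\Gal(K_D^{nr}/K_D)$ is free profinite of rank $\card(k)$, except when $X=\PP^1$ and $D=nx$ or $D=nx+y$. In these cases it has no quotient of order $p$. Moreover, for every affine curve $C\not\cong\Aff^1$, the quotient of $\pi_1^c(C)$ by its inertia groups is free of rank $\card(k)$.
\end{thm}

\begin{thm}\label{tame}
Let $D$ be reduced of degree $r\ne1$, with $2g-2+r>0$. Then every finite embedding problem for $\Gal(K_D^{nr}/K_D)$ with solvable kernel has a proper solution, and the maximal prosolvable quotient of this group is free prosolvable of countably infinite rank.
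\end{thm}

The group in Theorem \ref{tame} is the commutator subgroup of $\pi_1(X)$ if $r=0$, and of the tame fundamental group of $X\setminus D$ if $r\ge2$. (For $r=1$ one has $K_D=K_0$.) The field $\overline{\FF}_p$ is allowed. Two questions are left open. We do not prove that the group in Theorem \ref{tame} is itself free, and we do not prove the decomposition of $\pi_1^c(C)$ when $C$ has positive genus and one point at infinity.

Free products of inertia groups are known in number theory; see [Neu], [Win] and [NSW, Chapter X]. Theorems \ref{ray} and \ref{tame} are analogues of Uchida's theorem [Uch] on unramified solvable extensions of maximal cyclotomic fields. Several of our tools have earlier sources. The recognition of free products by embedding problems with local conditions goes back to Iwasawa [Iwa] and Neukirch [Neu], and is developed in [HJP]. Local conditions for $p$-group kernels were treated by Katz [Kat] and Harbater [Ha3]. The idea of degenerating an Artin--Schreier cover to obtain components of positive genus is Kumar's [Ku1, Section 6]. Our other degeneration is a mock cover in the sense of [Ha1], and its loops are used as in [Ste] and [Sai]. The $p$-ranks of abelian covers were studied through theta divisors by Raynaud [Ra1] and Tamagawa [Tam]; we use the trace formula modulo $p$ instead.

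Section 2 fixes notation, and Section 3 collects facts on abelian covers. Section 4 reduces Theorems \ref{main} and \ref{ray} to two statements on embedding problems. The first, proved in Section 5, gives a weak solution with prescribed local behaviour. The second, proved in Section 6, enlarges a solution without changing its local behaviour. Section 7 proves Theorem \ref{tame}.

\section{Definitions and notations}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $m=\card(k)$. Let $X$, $g$, $K$ be as above. Let $\Sigma\subset X$ be a set of $r$ points, let $C=X\setminus\Sigma$, and let $\Pi=\pi_1(C)=\Gal(K^{un}/K)$. We assume $r>0$ except in Lemma \ref{proj} and Section 7. Then $\Pi$ is projective [Se2, Proposition 1], and so are its closed subgroups. These groups have at most $m$ open normal subgroups. Subgroups are closed and homomorphisms are continuous.

An open subgroup $U\subset\Pi$ corresponds to a cover $C_U$ of $C$ with smooth completion $X_U$. Points above $\Sigma$ are called \emph{cusps}.

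The letter $D=\sum d_xx$ denotes an effective divisor with support $\Sigma$, and $\Delta$ is the set of $x$ with $d_x\ge2$. The field $K_D$ contains all tame abelian extensions unramified over $C$. A $\ZZ/p\ZZ$-extension unramified over $C$ lies in $K_D$ if, at each $x\in\Sigma$, it has a local equation $w^p-w=a$ in which $a$ has pole order less than $d_x$.

Let $N$ be a normal subgroup of $\Pi$ with fixed field $L$. The quotient of $N$ by the subgroup generated by all its inertia groups is
$$\bar N=\Gal(L^{nr}/L)=\varprojlim_{U\supset N}\pi_1(X_U).$$
For $x\in\Sigma$ fix an inertia group $I_x\subset\Pi$ and put $J_x=I_x\cap N$. The set of places of $L$ above $x$ is $T_x=\Pi/NI_x$. Put
$$T=\bigsqcup_{x\in\Sigma}T_x,\qquad \cJ=\bigsqcup_{x\in\Sigma}T_x\times J_x .$$
A \emph{local homomorphism} to a profinite group $B$ is a continuous map $\lambda:\cJ\to B$ such that each $\lambda_v=\lambda(v,\cdot)$ is a homomorphism. For a continuous map $c:T\to B$ put $\lambda^c(v,j)=c(v)\lambda(v,j)c(v)^{-1}$. If $c$ has values in a subgroup $H$, we say that $\lambda^c$ is \emph{$H$-conjugate} to $\lambda$. When $B$ is finite, $v\mapsto\lambda_v$ is locally constant, so $H$-conjugacy can be checked for each $v$ separately.

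Choose continuous sections $s:T_x\to\Pi$ [RZ, Proposition 2.2.2]. They give a local homomorphism
$$\iota:\cJ\to N,\qquad \iota(v,j)=s(v)js(v)^{-1},$$
and $J_v=\iota_v(J_x)$ is an inertia group of $N$ at $v$. For $c:T\to N$, the map $cs$ is again a section, and it gives $\iota^c$.

We write $N=F\amalg\coprod_vJ_v$ if every pair consisting of a homomorphism $F\to B$ and a local homomorphism $\cJ\to B$ comes from a unique homomorphism $N\to B$. For any profinite group $F$, a group with this universal property exists [Rib, Chapter 5]. Bases of free profinite groups are understood to converge to $1$.

A subgroup $M$ of a profinite group $B$ is \emph{large} if it is an intersection of fewer than $m$ open normal subgroups. Then $B/M$ has fewer than $m$ open normal subgroups. For countable $k$, large means open and normal.

A finite embedding problem for $B$ is a pair of surjections $\phi:B\to G$ and $\alpha:\Gamma\to G$, with $\Gamma$ finite. Its kernel is $H=\ker\alpha$. A weak solution is a homomorphism $\psi:B\to\Gamma$ with $\alpha\psi=\phi$, and it is proper if it is surjective. A profinite group is called solvable if it has finite derived length.

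\section{Abelian covers}

\begin{lm}\label{kummer}
Suppose that $X_U$ has at least two cusps. For each cusp $y$ and each $n$ prime to $p$, there is a cyclic \'etale cover of $C_U$ of degree $n$ which is totally ramified at $y$. Hence the inertia groups of $[U,U]$ are pro-$p$.
\end{lm}

\begin{proof}
Let $y'$ be another cusp. Since the Jacobian is divisible, some function has divisor $y-y'+nE$. Take its $n$-th root. The last assertion follows because an inertia group modulo its wild subgroup is a quotient of $\prod_{\ell\ne p}\ZZ_\ell$.
\end{proof}

We shall use the fact that $H^2$ of a $p$-torsion \'etale sheaf on a curve over $k$ vanishes [SGA4, X, Corollaire 5.2]. The following consequence is well known; compare [Kat] and [Ha3].

\begin{lm}\label{local}
Let $U\subset\Pi$ be open and let $V$ be a finite $\FF_p[U]$-module. For each cusp $y$ of $X_U$ let $K_y$ be the local field at $y$, and let $I_y\subset U$ be an inertia group at $y$. Then $H^1(U,V)$ surjects onto $\bigoplus_yH^1(K_y,V)$ and onto $\bigoplus_yH^1(I_y,V)$.
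\end{lm}

\begin{proof}
The Leray sequence for $j:C_U\to X_U$ embeds the cokernel of the first map in $H^2(X_U,j_*V)=0$. The group $H^1(I_y,V)$ injects into $H^1(K_y,V)$ by inflation.
\end{proof}

Taking $V=\FF_p$, we see in particular that $K_D/K$ is infinite if $D$ is not reduced.

\begin{lm}\label{proj}
If $[L:K]$ is divisible by every integer prime to $p$, then $\bar N$ is projective.
\end{lm}

\begin{proof}
We must show that $H^2(\bar N,V)=0$ for every prime $\ell$ and every finite $\FF_\ell[\bar N]$-module $V$. By the Hochschild--Serre sequence, this group embeds in $\varinjlim H^2(X_U,V)$. For $\ell=p$ every term vanishes. For $\ell\ne p$, take $U$ so small that $\pi_1(X_U)$ and $\bar N$ have the same image in $\mathrm{Aut}(V)$. By Poincar\'e duality the terms are then all identified with $V_{\bar N}(-1)$, and each transition map is multiplication by the degree of the cover. So the limit is zero.
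\end{proof}

The next lemma gives a family of abelian covers of conductor at most $2\Delta$ which becomes trivial at $t=0$.

\begin{lm}\label{family}
Let $X$ and $D$ be defined over an algebraically closed field $k_0$, with $\Delta\neq\emptyset$. Let $R=k_0[[t]]$, let $q$ be a power of $p$, and let $z_x$ be a local parameter at $x\in\Delta$. There is an element $a\in\cO(X\setminus\Delta)\otimes_{k_0} tR$ whose polar part at each $x\in\Delta$ has the form
$$t/z_x+\eta_x^q-\eta_x,\qquad \eta_x\in z_x^{-1}R[z_x^{-1}].$$
Over any algebraically closed field to which the coefficients are specialized, the equation $w^q-w=a$ defines a subextension of $K_D$.
\end{lm}

\begin{proof}
Let $\delta$ be the coboundary map from polar parts along $\Delta$ with coefficients in $tR$ to $H^1(X,\cO)\otimes tR$. It is surjective, and its kernel consists of the polar parts of elements of $\cO(X\setminus\Delta)\otimes tR$. It commutes with the $q$-th power map $\Fr$. Put $\xi=\delta((t/z_x)_x)$. The series $\beta=\sum_{i\ge0}\Fr^i\xi$ converges $t$-adically, and $\Fr\beta-\beta=-\xi$. Any $(\eta_x)$ with $\delta((\eta_x))=\beta$ gives the required $a$.

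The extension defined by $w^q-w=a$ is generated by the extensions $u^p-u=\epsilon a$ with $\epsilon\in\FF_q$. At $x\in\Delta$ such an equation is equivalent to $u^p-u=\epsilon t/z_x$, and elsewhere it is unramified.
\end{proof}

\begin{pro}\label{exceptions}
(1) An inertia group of $\pi_1^c(\Aff^1)$ is not a free factor.

(2) If $X=\PP^1$ and $D=nx$ or $D=nx+y$, then $K_D$ has no unramified $\ZZ/p\ZZ$-extension.
\end{pro}

\begin{proof}
(1) Let $N=\pi_1^c(\Aff^1)$ and let $\ell\ne p$ be prime. Some cover of $\Aff^1$ has two cusps: take a nontrivial unramified cover of an Artin--Schreier curve of positive genus. So $\ell$ divides the order of $I_\infty$, by Lemma \ref{kummer}. Since $\Pi/N$ is pro-$p$, it also divides the order of $J_\infty$, and hence $J_\infty$ has a character of order $\ell$.

On the other hand, every abelian cover of $\Aff^1$ has a single cusp. By Kummer theory, a $\ZZ/\ell\ZZ$-cover of a projective curve cannot have exactly one branch point. Therefore this character does not extend to $N$.

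(2) Every finite subextension of $K_D$ is contained in a $p$-group cover, branched at one point, of a Kummer cover $\PP^1\to\PP^1$. Such a curve has $p$-rank zero by the Deuring--Shafarevich formula.
\end{proof}

\section{Group theory}

Theorems \ref{main} and \ref{ray} will be deduced from the following result.

\begin{thm}\label{general}
Let $N$ be a normal subgroup of $\Pi$ with $\Pi/N$ solvable. Suppose that its fixed field $L$ contains $K_D$ and has at least two places above $\Delta$.

(1) If $\deg(D-\Sigma)\ge2g+3$ and the groups $J_x$ are pro-$p$, then, for a suitable section $s$, we have $N=F\amalg\coprod_{v\in T}J_v$ with $F$ free of rank $m$.

(2) If $[L:K]$ is divisible by every integer prime to $p$, then $\bar N$ is free of rank $m$.
\end{thm}

Consider the following property of a profinite group $B$ with a local homomorphism $\iota:\cJ\to B$.

\begin{itemize}
\item[$(*)$] Let $(\phi:B\to G,\ \alpha:\Gamma\to G)$ be a finite embedding problem with kernel $H$. Let $\lambda:\cJ\to\Gamma$ be a local homomorphism with $\alpha\lambda=\phi\iota$, and let $M\subset\ker\phi$ be large in $B$. Then there is a solution $\psi$ such that $\psi\iota$ is $H$-conjugate to $\lambda$ and $\psi(M)=H$.
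\end{itemize}
We allow $\cJ$ to be empty, in which case there is no local condition.

\begin{pro}\label{criterion}
Suppose that $(B,\iota)$ satisfies $(*)$ and that $B$ has at most $m$ open normal subgroups. Let $(B',\iota')$ be the free product of $\cJ$ and a free profinite group $F$ of rank $m$. Then there is an isomorphism $\theta:B\to B'$ such that $\theta\iota$ is $B'$-conjugate to $\iota'$.
\end{pro}

\begin{proof}
The group $B'$ has at most $m$ homomorphisms to each finite group, so it has at most $m$ open normal subgroups. It also satisfies $(*)$. Indeed, $M$ contains all but fewer than $m$ elements of a basis of $F$. Send $|H|$ basis elements lying in $M$ onto $H$. Send every other basis element $b$ to a lift of $\phi(b)$, choosing $1$ if $\phi(b)=1$. On $\cJ$ use $\lambda$.

Call $(M,M',\theta,c)$ a \emph{partial isomorphism} if $M\subset B$ and $M'\subset B'$ are large, $\theta:B/M\to B'/M'$ is an isomorphism, and $c:T\to B'/M'$ is a continuous map with $\theta\iota=(\iota')^c$ modulo $M'$. Given an open normal subgroup $O'\subset B'$, we refine such a quadruple to one with second entry $M_1'=M'\cap O'$.

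Put $\Gamma=B'/O'$ and $G=B'/O'M'$, and let $H$ be the kernel of $\Gamma\to G$. Then
$$B'/M_1'=(B'/M')\times_G\Gamma .$$
Lift $c$ to a continuous map $c_1:T\to B'/M_1'$, and let $\lambda$ be the image of $(\iota')^{c_1}$ in $\Gamma$. Apply $(*)$ to $\lambda$, to $M$, and to the map $B\to G$ induced by $\theta$. We get $\psi:B\to\Gamma$ with $\psi(M)=H$ and $\psi\iota=\lambda^h$ for a continuous $h:T\to H$. Then $(\theta,\psi):B\to B'/M_1'$ is surjective, its kernel is $M\cap\ker\psi$, and it carries $\iota$ to $(\iota')^{(1,h)c_1}$. Since $(1,h)c_1$ lifts $c$, this is the required refinement.

The same can be done with $B$ and $B'$ interchanged. Index the open normal subgroups of both groups by the ordinals $\beta<m$, allowing repetitions. Starting from $M=B$ and $M'=B'$, perform the two refinements at each $\beta$, and take inverse limits at limit ordinals. Each refinement intersects $M$ and $M'$ with one open normal subgroup, so they are large at every stage $\beta<m$. The limit over all $\beta$ gives $\theta$ and the conjugating map.
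\end{proof}

The next two propositions are proved in Sections 5 and 6 respectively.

\begin{pro}\label{weak}
Let $N$ be normal in $\Pi$, with all $J_x$ pro-$p$. Let $\alpha:\Gamma\to G$ be a surjection of finite groups with kernel $H$. Let $\phi:N\to G$ be a homomorphism and $\lambda:\cJ\to\Gamma$ a local homomorphism with $\alpha\lambda=\phi\iota$. Then $\phi$ has a lift $\psi:N\to\Gamma$ such that $\psi\iota$ is $H$-conjugate to $\lambda$.
\end{pro}

\begin{pro}\label{split}
Let $N$ be normal in $\Pi$, with $L\supset K_D$. Let $\phi:N\to G$ be a surjection onto a finite group acting on a finite group $H$, and let $M\subset\ker\phi$ be large in $N$. Assume one of the following.
\begin{itemize}
\item[(a)] $L$ has at least two places above $\Delta$, and for one such place $v$, the $G$-translates of the fixed subgroup $H^{\phi(J_v)}$ generate $H$.
\item[(b)] $\deg(D-\Sigma)\ge2g+3$, and $H$ is generated by elements of order prime to $p$.
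\end{itemize}
Then there are an open subgroup $U'\supset N$ of $\Pi$, a normal subgroup $M'$ of $U'$ with $M'\cap N\subset M$, and a homomorphism $\psi':U'\to H\rtimes G$, such that $\psi'|_N$ lifts $\phi$, the map $\psi'\iota$ is $H$-conjugate to $\phi\iota$, and $\psi'(M')=H$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{criterion} it suffices to prove $(*)$ for $(N,\iota)$ in case (1), and for $\bar N$ with no local condition in case (2). We regard homomorphisms from $\bar N$ as homomorphisms from $N$ which kill every $J_v$. Let $d$ be the derived length of $\Pi/N$.

We use induction on $|H|$. Suppose that $1\ne H_1\subsetneq H$ is normal in $\Gamma$. First solve the problem for $\Gamma/H_1\to G$, obtaining $\psi_1$. After replacing $\lambda$ by an $H$-conjugate we may assume that it lifts $\psi_1\iota$. Then solve the problem for $\Gamma\to\Gamma/H_1$ and $M\cap\ker\psi_1$. This gives the required solution. So we may assume that $H$ is a minimal normal subgroup of $\Gamma$.

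There is a weak solution $\psi_0$ satisfying the local condition, by Proposition \ref{weak} in case (1) and by Lemma \ref{proj} in case (2). Shrink $M$ so that $M\subset\ker\psi_0$. The group $G_0=\psi_0(N)$ acts on $H$ by conjugation, and multiplication gives a surjection $\mu:H\rtimes G_0\to\Gamma$.

\emph{Suppose that $H$ is not central.} We check that Proposition \ref{split} applies to $\psi_0:N\to G_0$. In case (2), condition (a) holds because $\psi_0(J_v)=1$. In case (1), condition (b) holds unless $H$ is an elementary abelian $p$-group. If it is one, then it is a simple $G_0$-module, and the $p$-group $\psi_0(J_v)$ fixes a nonzero vector. So (a) holds.

The map $\psi=\mu\psi'|_N$ is then a weak solution, and $\psi\iota$ is $H$-conjugate to $\psi_0\iota$. Both $[N,M']$ and the $d$-th derived subgroup of $M'$ lie in $M'\cap N\subset M$. Hence $\psi(M)$ contains $[\psi(N),H]$ and $H^{(d)}$. If $H$ is nonabelian, then $H^{(d)}=H$. If $H$ is abelian, then $[\psi(N),H]=[\Gamma,H]=H$. Thus $\psi(M)=H$.

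\emph{Suppose that $H$ is central}, so that it has prime order $\ell$. It suffices to find $\chi:\bar N\to H$ which is nontrivial on $M$, for then $\psi=\chi\psi_0$ works. If there is none, then $\bar N$ has fewer than $m$ characters of order $\ell$, so its maximal pro-$\ell$ quotient has rank less than $m$. Choose a finite $\ell$-group $Q$ with $Q^{(d)}\ne1$. There are fewer than $m$ homomorphisms $\bar N\to Q$, so the intersection $M_1$ of their kernels in $N$ is large. Apply Proposition \ref{split}(a) to the trivial group acting on $Q$, and to $M_1$. We get a homomorphism $\bar N\to Q$ under which the image of $M_1$ contains $Q^{(d)}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\Pi^{(n)}$ and $D=(2g+4)\Sigma$, so that $L\supset K_D$. In each case $N\subset[U,U]$ for an open subgroup $U$ such that $X_U$ has at least two cusps. If $r\ge2$, take $U=\Pi$. If $g\ge1$ and $n\ge2$, take a nontrivial unramified cyclic cover of $X$. If $C=\Aff^1$ and $n\geq3$, take such a cover of an Artin--Schreier curve of positive genus. By Lemma \ref{kummer}, Theorem \ref{general}(1) applies. The $J_v$ are pro-$p$ and projective, hence free pro-$p$.
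\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
The exceptional cases are Proposition \ref{exceptions}(2). In the others we have $g\ge1$ or $r\ge2$, so $[K_D:K]$ is divisible by every integer prime to $p$. If $g\ge1$ or $r\ge3$, a given point of $\Delta$ splits in a nontrivial tame cyclic cover \'etale over $C$. If $g=0$ and $r=2$, then $|\Delta|=2$. So Theorem \ref{general}(2) applies to $L=K_D$. Taking $D=2\Sigma$, it also applies to $N=\pi_1^c(C)$ when $C\not\cong\Aff^1$.
\end{proof}

\begin{cor}\label{bounded}
Let $r\ge2$ and let $b$ be an integer with $rb\ge2g+3$. Let $\Pi_b$ be the quotient of $\pi_1(C)$ which classifies the covers whose upper ramification jumps are at most $b$. Then the commutator subgroup of $\Pi_b$ is the free product of its inertia groups and a free profinite group of rank $m$.
\end{cor}

\begin{proof}
We have $\Pi_b^{ab}=\Gal(K_D/K)$ for $D=(b+1)\Sigma$. The field $L=K_D$ contains the cyclic covers of Lemma \ref{kummer} for $U=\Pi$, so Theorem \ref{general}(1) applies to it. The ramification group $I_x^{b+}$ is normal in $I_x$ and lies in $J_x$. Hence $[\Pi_b,\Pi_b]$ is the quotient of $N$ by the normal subgroup generated by the groups $\iota_v(I_x^{b+})$. This quotient is $F\amalg\coprod_v\bigl(J_v/\iota_v(I_x^{b+})\bigr)$.
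\end{proof}

\section{Embedding problems with local conditions}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $P$ be a Sylow $p$-subgroup of $H$. The image of $\lambda_v$ is a $p$-group, and the number of Sylow $p$-subgroups of $H$ is prime to $p$. So this image normalizes one of them. After replacing $\lambda$ by an $H$-conjugate, we may therefore assume that it has values in the normalizer $N_\Gamma(P)$. This normalizer surjects onto $G$ by the Frattini argument. Replacing $\Gamma$ by it, we may assume that $P$ is normal in $\Gamma$.

As in the proof of Theorem \ref{general}, the problem can be solved in steps along a chain of normal subgroups of $\Gamma$. Two cases remain.

\emph{The order of $H$ is prime to $p$.} Since $N$ is projective, $\phi$ has a lift $\psi$. Fix $v\in T_x$, and a finite quotient $\bar J$ of $J_x$ through which $\psi\iota_v$ and $\lambda_v$ factor. These maps give two sections of $\Gamma\times_G\bar J\to\bar J$. Their images are Sylow $p$-subgroups complementary to $H$, so they are conjugate under $H$.

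\emph{$H$ is an elementary abelian $p$-group.} We descend to a finite cover and use Lemma \ref{local}. Choose a lift $\psi_0$ of $\phi$, and extend it to an open normal subgroup $U_0\supset N$ of $\Pi$. Extend $\phi$ to $U_0$ as $\alpha\psi_0$.

As $v$ ranges over $T_x$, there are only finitely many maps $\lambda_v$, and only finitely many maps $i\mapsto\phi(s(v)is(v)^{-1})$ on $I_x\cap U_0$. Also $J_x$ is the intersection of the groups $I_x\cap U$ for $U\supset N$ open. Hence there is an open normal subgroup $U_1$ of $\Pi$, with $N\subset U_1\subset U_0$, such that each $\lambda_v$ extends to a homomorphism $\tilde\lambda_v:I_x\cap U_1\to\Gamma$, locally constant in $v$, with
$$\alpha\tilde\lambda_v(i)=\phi(s(v)is(v)^{-1}).$$
Let $O\subset U_1\cap\ker\phi$ be open and normal in $\Pi$. Choose an open normal subgroup $U$ of $\Pi$, with $N\subset U\subset U_1$, such that $\tilde\lambda_v$ and the coset $s(v)O$ depend only on the image of $v$ in $\Pi/UI_x$. This image is the cusp of $X_U$ below $v$.

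For each cusp $y$ of $X_U$ pick a place $v$ above it. Put $I_y=s(v)(I_x\cap U)s(v)^{-1}$, and transport $\tilde\lambda_v$ to a lift $\lambda_y$ of $\phi|_{I_y}$. Then $\lambda_y\psi_0^{-1}$ is a cocycle $I_y\to H$. By Lemma \ref{local}, the classes of these cocycles are the restrictions of the class of a single cocycle $z:U\to H$. The homomorphism $\psi=z\psi_0$ lifts $\phi$, and $\psi|_{I_y}=h_y\lambda_yh_y^{-1}$ for some $h_y\in H$.

Let $v'$ be any place above $y$. Write $s(v')=u\,s(v)\,i$ with $u\in U$ and $i\in I_x$. Since $s(v')O=s(v)O$, we have $i\in U_1$. For $j\in J_x$ we obtain
$$\psi\iota(v',j)=\gamma\,\lambda_{v'}(j)\,\gamma^{-1},\qquad \gamma=\psi(u)\,h_y\,\tilde\lambda_v(i).$$
Finally $\alpha(\gamma)=\phi(s(v')s(v)^{-1})=1$, so $\gamma\in H$.
\end{proof}

\section{Split embedding problems}

Let $G$ act on a finite group $H$ and on a curve $Y$ over an algebraically closed field. An \emph{$(H,G)$-torsor} on $Y$ is a finite \'etale cover $W\to Y$, with an action of $H\rtimes G$ which lifts the action of $G$ on $Y$ and makes $W$ an $H$-torsor. It is \emph{neutral} if, for every closed point $y$, the stabilizer $G_y\subset G$ fixes a point of the fibre $W_y$. Equivalently, $W^{G_1}\to Y^{G_1}$ is surjective for every subgroup $G_1\subset G$. The \emph{trivial} torsor is $H\times Y$ with the action $(h,\sigma)(b,y)=(h\sigma(b),\sigma y)$. It is neutral.

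We shall construct neutral torsors on singular curves and lift them. By descent [SGA1, IX, 4.7], a finite \'etale cover of a reduced curve amounts to a cover of its normalization, together with compatible identifications of the fibres over points having the same image.

Let $k_0$ be algebraically closed of characteristic $p$, let $R=k_0[[t]]$, and let $\Omega$ be an algebraic closure of $k_0((t))$.

\begin{lm}\label{lift}
Let $\cY$ be a normal flat projective $R$-curve with reduced special fibre and an action of $G$. Every $(H,G)$-torsor $W_0$ on the special fibre lifts uniquely to $\cY$. Let $W$ be the induced torsor on the normalization of $\cY_\Omega$. If $W_0$ is neutral, so is $W$. If $W_0$ is connected, so is $W$.
\end{lm}

\begin{proof}
Restriction to the special fibre is an equivalence on finite \'etale covers [SGA1, IX, 1.10]. This gives the lift $\cW$ with its group action.

Let $\bar R$ be the valuation ring of $\Omega$. An $\Omega$-point fixed by $G_1$ gives an $\bar R$-point of $\cY$ fixed by $G_1$. The pullback of $\cW$ is a disjoint union of copies of $\spec\bar R$. Its generic and closed fibres are therefore isomorphic $G_1$-sets, which proves the assertion on neutrality.

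If $W_0$ is connected, then $h^0(W_0,\cO)=1$, since $W_0$ is reduced. By semicontinuity, the generic fibre of $\cW$ is geometrically connected. It is also normal, so it is geometrically irreducible.
\end{proof}

In the next two lemmas, $X$ and $D$ are defined over $k_0$. So is a connected cover $Y\to X$ of smooth projective curves, \'etale over $C$, with $G\subset\mathrm{Aut}(Y/X)$. The letter $Z$ denotes an arbitrary smooth connected projective cover of $Y$, defined over $k_0$ and \'etale over $C$. Given a power $q$ of $p$ and $a\in\cO(C)\otimes\Omega$, we write $Y^a$ and $Z^a$ for the smooth projective covers of $Y_\Omega$ and $Z_\Omega$ defined by $w^q-w=a$. The group $G$ acts on $Y^a$, fixing $w$.

\begin{lm}\label{loops}
Suppose that $Y$ has at least two $G$-orbits above $\Delta$. Suppose also that, for some $y_1$ above $\Delta$, the $G$-translates of $H^{G_{y_1}}$ generate $H$. Take $q\ge|H|$ and $a$ as in Lemma \ref{family}. Then there is a neutral $(H,G)$-torsor on $Y^a$ whose pullback to every $Z^a$ is connected.
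\end{lm}

\begin{proof}
We first show that $Z^a\to Z_\Omega$ is totally ramified at each point above $x\in\Delta$. In a local parameter $\pi$ at this point, write $1/z_x=\sum_{i\le n}c_i\pi^{-i}$ with $c_i\in k_0$ and $c_n\ne0$. Let $n_0$ be the prime-to-$p$ part of $n$, and let $\epsilon\in\FF_q^\times$. Reduce $\epsilon t/z_x$, modulo elements $u^p-u$, to a polar part with exponents prime to $p$. The coefficient of $\pi^{-n_0}$ is
$$\sum_{j\ge0}(\epsilon t\,c_{n_0p^j})^{1/p^j}.$$
It is nonzero because $t$ is transcendental over $k_0$. So every subcover of degree $p$ is ramified, as required.

Let $\cY$ be the normalization of $Y_R$ in the extension $w^q-w=a$. Away from $\Delta$ it is \'etale over $Y_R$, with special fibre $w^q=w$. Thus the special fibre of $\cY$ is generically reduced, and it is reduced because $\cY$ is normal. Its components are copies $Y_\epsilon$ of $Y$, indexed by $\epsilon\in\FF_q$. Each is stable under $G$, and they are disjoint away from $\Delta$.

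Let $y\in Y$ lie above $\Delta$. The Galois group $\FF_q$ acts transitively on the closed points of $\cY$ above $y$, and it fixes the specialization of the totally ramified point. So there is only one such point, and all the $Y_\epsilon$ pass through it. The normalization $\cZ$ of $Z_R$ in $w^q-w=a$ has the same description.

Choose elements $h_\epsilon$ which exhaust $H^{G_{y_1}}$, with $h_0=1$. Put $c_\epsilon(\sigma y_1)=\sigma(h_\epsilon)$ for $\sigma\in G$; this is well defined. Put $c_\epsilon(y)=1$ at the other points above $\Delta$. Take the trivial torsor on each $Y_\epsilon$. For $y$ above $\Delta$, identify $(b,y)$ over $Y_0$ with $(b\,c_\epsilon(y),y)$ over $Y_\epsilon$. Since $c_\epsilon(\sigma y)=\sigma(c_\epsilon(y))$, these identifications commute with $H\rtimes G$. We get an $(H,G)$-torsor $W_0$, which is neutral because it is trivial on each component.

Now pull $W_0$ back to the special fibre of $\cZ$. The sheet $\{b\}\times Z_0$ meets $\{b\}\times Z_\epsilon$ above the second $G$-orbit, and it meets $\{b\sigma(h_\epsilon)\}\times Z_\epsilon$ above $\sigma y_1$. The elements $\sigma(h_\epsilon)$ generate $H$, so the pullback is connected. Apply Lemma \ref{lift} to $\cY$, and to $\cZ$ with the trivial group in place of $G$.
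\end{proof}

\begin{lm}\label{tails}
Suppose that $\deg(D-\Sigma)\ge2g+3$, that $H$ is generated by elements $h_1,\dots,h_n$ of order prime to $p$, and that $Y/G\to X$ has degree at least $n$. Then the conclusion of Lemma \ref{loops} holds with $q=p$ and some $a\in H^0(X,\cO(D-\Sigma))\otimes\Omega$.
\end{lm}

\begin{proof}
Let $e=2$ if $p$ is odd, and $e=3$ if $p=2$. Fix $x_0\in C$ with local parameter $z$. By Riemann--Roch, some $f\in H^0(X,\cO(D-\Sigma))$ vanishes to order exactly $e$ at $x_0$. Put $a=f/t^{pe}$.

Blow up $Y_R$ along the ideal $(z,t^p)$ at each closed point $y$ above $x_0$. The result is normal. Its special fibre is reduced, and consists of $Y$ with a line $E_y$ attached at each such $y$. The line $E_y$ has coordinate $\zeta=z/t^p$ and meets $Y$ at $\zeta=\infty$. Let $\cY$ be the normalization of this model in the extension $w^p-w=a$. We describe its special fibre.

Along $Y$, the element $u=t^ew$ satisfies $u^p-t^{e(p-1)}u=f$. The function $f$ is not a $p$-th power on $Y$, since it has a zero of order $e$. So above $Y$ there is a single component $Y^\flat$. It has multiplicity one and is purely inseparable of degree $p$ over $Y$.

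Along the affine part of $E_y$, the function $a$ is regular and reduces to $\kappa\zeta^e$ with $\kappa\ne0$. So above $E_y$ there is a single component $E'_y$. It has multiplicity one, and its normalization is the curve $w^p-w=\kappa\zeta^e$, of genus $(p-1)(e-1)/2>0$. This curve has one point at infinity, where $E'_y$ meets $Y^\flat$. As before, the special fibre of $\cY$ is reduced.

The same construction for $Z$ gives a model $\cZ\to\cY$. Each of its components $E'$ maps birationally onto the corresponding component of $\cY$.

The group $G$ permutes the $E_y'$ freely, with at least $n$ orbits. Choose $y_1,\dots,y_n$ in distinct orbits. Since the normalization of $E'_{y_i}$ has positive genus, it has a connected \'etale $\langle h_i\rangle$-cover. Induce this cover to $H$. Glue the result to the trivial torsor on $Y^\flat$, so that the component stabilized by $\langle h_i\rangle$ meets the sheet $\{1\}\times Y^\flat$. Transport this cover and its gluing by $G$ to the components $E'_{\sigma y_i}$. Extend the trivial torsor over the remaining components.

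The resulting $(H,G)$-torsor is neutral, because all points with nontrivial stabilizer lie on $Y^\flat$. Pull it back to the special fibre of $\cZ$. The connected component containing $\{1\}\times Z^\flat$ is stable under every $h_i$, so the pullback is connected. Apply Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Extend $\phi$ to an open normal subgroup $U\supset N$ of $\Pi$, and let $Y\to X_U$ be the corresponding $G$-cover. In case (a), shrink $U$ so that $X_U$ has at least two points above $\Delta$, and so that $U\cap s(v)I_xs(v)^{-1}$ has image $\phi(J_v)$ in $G$. Then $\phi(J_v)=G_{y_1}$ for a point $y_1$ above $\Delta$. In case (b), shrink $U$ so that $[\Pi:U]\ge|H|$. This is possible because $K_D/K$ is infinite.

Choose a large subgroup $\tilde M$ of $\Pi$ with $\tilde M\subset\ker\phi$ and $\tilde M\cap N\subset M$. Consider the curves $Z=X_O$, where $O$ is open and normal in $\Pi$ and $\tilde M\subset O\subset\ker\phi$. There are fewer than $m$ of them. If $k$ is countable, put $k_0=k$. Otherwise choose an algebraically closed subfield $k_0\subset k$, of cardinality less than $m$, over which $D$, all the maps $Z\to Y\to X$, and the action of $G$ are defined. Lemma \ref{loops} or Lemma \ref{tails} gives $q$, $a$ and $W$ over $\Omega$ such that
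\begin{itemize}
\item[(i)] $w^q-w=a$ defines a subextension of the ray class field of modulus $D$;
\item[(ii)] $W$ is a neutral $(H,G)$-torsor on $Y^a$;
\item[(iii)] the pullback of $W$ to each $Z^a$ is connected.
\end{itemize}

We claim that such data exist over $k$. They are defined over an algebraically closed field of finite transcendence degree over $k_0$. If $k$ is uncountable, this field embeds in $k$ over $k_0$, and the claim follows.

If $k$ is countable, there are only finitely many $Z$. Spread the data out over an integral $k$-variety $S$. After shrinking $S$, the fibres of $Y^a$ and $Z^a$ are the smooth projective models of the specialized equations. Surjectivity of $W^{G_1}\to(Y^a)^{G_1}$ and geometric connectedness are constructible conditions on $S$. So (ii) and (iii) hold at a general $k$-point. Condition (i) is preserved by the form of $a$. This proves the claim.

Now let $U'\subset U$ be the subgroup fixing $w$. It contains $N$ by (i). The curve $W$ is a connected $(H\rtimes G)$-cover of $Y^a/G=X_{U'}$, \'etale over $C$. It defines a homomorphism $\psi':U'\to H\rtimes G$ lifting $\phi$. By (iii), $\psi'(O\cap U')=H$ for every $O$. By compactness, $\psi'(M')=H$ for $M'=\tilde M\cap U'$.

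Finally, let $I$ be an inertia group of $U'$. Then $\psi'(I)$ is the stabilizer of a point of $W$, lying above some $y\in Y^a$. By (ii), one point of the $H$-torsor $W_y$ has stabilizer $G_y\subset G$. Hence $\psi'(I)=hG_yh^{-1}$ for some $h\in H$. Since $\psi'$ lifts $\phi$, this means that $\psi'|_I=h\,\phi|_I\,h^{-1}$. So $\psi'\iota$ is $H$-conjugate to $\phi\iota$.
\end{proof}

\section{Solvable embedding problems in the tame case}

In this section $D=\Sigma$, $r\ne1$, $2g-2+r>0$ and $L=K_D$. The covers in $L$ do not move in families, so the degenerations of Section 6 are not available. We use cohomology instead.

\begin{pro}\label{infinite}
For every prime $\ell$ and every nonzero finite $\FF_\ell[\bar N]$-module $V$, the group $H^1(\bar N,V)$ is infinite.
\end{pro}

\begin{proof}
The module $V$ comes from a locally constant sheaf on a finite subcover $X_1\to X$ of $L$. The abelian group $\Gal(L/K)$ is generated by $2g+r$ elements [SGA1, XIII, 2.12], and hence so are its subquotients. By inflation and restriction, the kernel of $H^1(X_U,V)\to H^1(\bar N,V)$ has dimension at most $(2g+r)\dim V$. It therefore suffices to show that $\dim H^1(X_U,V)$ is unbounded, as $X_U$ ranges over the finite subcovers of $L$ dominating $X_1$.

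For $\ell\ne p$, the Euler characteristic formula gives $\dim H^1(X_U,V)\ge(2g(X_U)-2)\dim V$. This is unbounded by the Hurwitz formula. So let $\ell=p$.

\emph{Reduction to $\overline{\FF}_p$.} For $n$ prime to $p$, take the maximal abelian cover of $X$ of exponent $n$ which is \'etale over $C$, and let $Z_n$ be its normalized pullback to $X_1$. It has at most $\deg(X_1/X)$ components, each of the form $X_U$. So we must show that $\dim H^1(Z_n,V)$ is unbounded.

Spread out $X_1\to X$, $\Sigma$ and $V$ over a smooth $\FF_p$-variety, and take the strict henselization at a general closed point. All the $Z_n$ are tame over $X$, and they extend to smooth proper curves over this base [SGA1, XIII, \S2]. The specialization maps on the fundamental groups of their components are surjective. So $H^1$ of the special fibre injects into $H^1$ of the geometric generic fibre. We may therefore assume $k=\overline{\FF}_p$.

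\emph{Reduction to characters.} Let $j:C\to X$ be the inclusion, and let $\cF$ be the restriction to $C$ of the direct image of $V\otimes\overline{\FF}_p$. Then
$$H^1(Z_n,V)\otimes\overline{\FF}_p=\bigoplus_{\chi^n=1}H^1(X,j_*(\cF\otimes\chi)),$$
where $\chi$ runs over characters $\Pi\to\overline{\FF}_p^\times$. Let $n_0$ be the order of the monodromy group of $\cF$, and let $\cF_0\subset\cF$ be an irreducible locally constant subsheaf. Call $\chi$ \emph{good} if $\chi^{n_0}$ is nontrivial on $\Pi$ and on every $I_x$. Then $\cF\otimes\chi$ has no inertia invariants and no trivial composition factor. Hence
$$H^1_c(C,\cF_0\otimes\chi)\subset H^1_c(C,\cF\otimes\chi)=H^1(X,j_*(\cF\otimes\chi)),$$
and $H^i_c(C,\cF_0\otimes\chi)=0$ for $i\ne1$. It remains to find good characters of arbitrarily large order with $H^1_c(C,\cF_0\otimes\chi)\ne0$.

\emph{The generalized Jacobian.} Embed $C$, by means of a base point, in the generalized Jacobian $\Jac$ of modulus $\Sigma$ [Se1, Chapter V]. Our hypotheses give $\dim\Jac\ge2$, so the map $\mathrm{Sym}^2C\to\Jac$ is injective on a dense open set. It follows that $C\cap(C+b)$ is finite for $b\ne0$. Indeed, otherwise translation by $b$ would induce a birational map $\sigma$ of $C$, and the distinct general pairs $\{\sigma x,x'\}$ and $\{x,\sigma x'\}$ would have the same image.

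Choose points $a_i\in\Jac(k)$ whose orders are distinct primes greater than $pn_0$, as large as we please, in the following way. If $r=0$, take a single point. If $r\ge2$, take one point in each of the $r$ subgroups $\mathbb G_m\subset\Jac$ attached to the points of $\Sigma$.

Let $\FF_q$ be a field of definition for all these data, including the Galois cover which trivializes $\cF_0$ and its automorphisms. Let $P$ be the $p$-part of $\Jac(\FF_q)$. Frobenius acts on the $p$-power torsion of $\Jac(k)$ through a group $\mathrm{GL}_\gamma(\ZZ_p)$, whose order involves only finitely many primes. So $P$ is also the $p$-part of $\Jac(\FF_{q^\nu})$ for every large prime $\nu$. Let $B$ be the finite group generated by $P$ and the $a_i$.

For $x\in C(\FF_{q^\nu})$, let $\tau(x)$ be the trace of Frobenius on the stalk of $\cF_0$ at $x$. By Burnside's theorem, the character of an irreducible representation is not identically zero. So, by Chebotarev's theorem, the number of $x$ with $\tau(x)\ne0$ tends to infinity with $\nu$. For a large prime $\nu$ we can therefore choose $x_0$ with
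$$\tau(x_0)\ne0,\qquad (x_0+B)\cap C=\{x_0\}.$$
The group $A=\Jac(\FF_{q^\nu})/P$ has order prime to $p$. In the semisimple algebra $\overline{\FF}_p[A]$, the element
$$\Bigl(\sum_{x\in C(\FF_{q^\nu})}\tau(x)[x]\Bigr)\prod_i(1-[a_i])$$
is nonzero, since its coefficient at $[x_0]$ is $\tau(x_0)$. Hence some character $\chi$ of $A$ satisfies $\sum_x\tau(x)\chi(x)\ne0$, and $\chi(a_i)\ne1$ for all $i$.

Through the Lang isogeny [Se1, Chapter VI], $\chi$ defines a rank one sheaf on $C$ over $\FF_{q^\nu}$ with Frobenius traces $\chi(x)$. Its geometric monodromy group is $\chi(A)$. Its inertia group at a point of $\Sigma$ is the image under $\chi$ of the corresponding $\mathbb G_m(\FF_{q^\nu})$. So it is good, and its order is divisible by the orders of the $a_i$. The trace formula for compactly supported cohomology holds with coefficients in a finite field of characteristic $p$ [Del]. It gives
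$$-\mathrm{Tr}\bigl(\mathrm{Frob}\mid H^1_c(C,\cF_0\otimes\chi)\bigr)=\sum_x\tau(x)\chi(x)\ne0 .$$
Thus $H^1_c(C,\cF_0\otimes\chi)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By induction we may assume that the kernel $H$ is an abelian minimal normal subgroup of $\Gamma$. There is a weak solution by Lemma \ref{proj}. Multiplying it by cocycles gives infinitely many weak solutions, by Proposition \ref{infinite}. The image of an improper solution is a complement of $H$, and this complement determines the solution. So only finitely many solutions are improper.

The group $\bar N$ is a subquotient of the finitely generated tame fundamental group, so its rank is at most countable. A prosolvable group of at most countable rank, for which every finite solvable embedding problem has a proper solution, is free prosolvable of countably infinite rank [Iwa]. This proves the last assertion.
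\end{proof}

\end{document}
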